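# Every tree-decomposition of finite adhesion can be made linked

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albrechtsen, Pitz and Schaut proved that a set of ends displayed by a tree-decomposition of finite adhesion is also displayed by a linked, tight and componental one. We prove that much more can be preserved. Every tree-decomposition of finite adhesion can be replaced by a linked, tight and componental one that displays its boundary, distinguishes every pair of ends that it distinguishes, and has no larger width and no larger adhesion. Finite adhesion cannot be dropped: there are graphs with a tree-decomposition into countable bags for which linked, tight and componental tree-decompositions need bags of arbitrarily large cardinality. This answers a question of Albrechtsen, Jacobs, Knappe and Pitz.

## 1. Introduction

Graphs may have any cardinality. Let $\mathcal T=(T,(V_t)_{t\in T})$ be a tree-decomposition of a graph $G$. The *adhesion set* of an edge $e=tt'$ of $T$ is $V_e=V_t\cap V_{t'}$. If all these sets are finite, $\mathcal T$ has *finite adhesion*.

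If $T$ is rooted, the *part strictly above* $e$ consists of the vertices that lie only in bags above $e$. A rooted tree-decomposition is

- *componental* if the part strictly above each edge is connected;
- *tight* if the part strictly above each edge $e$ has a component with neighbourhood $V_e$;
- *linked* if for all edges $e\le f$ there are $\min\{|V_g|:e\le g\le f\}$ disjoint $V_e$–$V_f$ paths in $G$.

Suppose that $\mathcal T$ has finite adhesion. An end of $G$ *lives in* $V_t$ if its rays meet $V_t$ infinitely often. This holds for at most one node $t$. The ends that live in no bag form the *boundary* of $\mathcal T$, and each of them points to an end of $T$. We say that $\mathcal T$ *displays* its boundary (*homeomorphically*) if this map to the ends of $T$ is a bijection (a homeomorphism). Two ends of $G$ are *distinguished* by $\mathcal T$ unless they live in the same bag or point to the same end of $T$.

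### Previous results

Three theorems say that linkedness can be achieved while one feature of a given decomposition is kept.

1. **Kříž and Thomas [10].** For finite $w$, a graph with a tree-decomposition into bags of size at most $w$ has a linked (even lean) one with the same bound.
2. **Albrechtsen, Jacobs, Knappe and Pitz [1].** A graph with a tree-decomposition into finite bags has a linked, tight and componental one into finite bags.
3. **Albrechtsen, Pitz and Schaut [3].** If a set $\Psi$ of ends is displayed by a tree-decomposition of finite adhesion, then it is displayed by a linked, tight and componental one of finite adhesion. By Koloschin, Krill and Pitz [7], these sets $\Psi$ are exactly the sets of ends that are $G_\delta$ in $|G|$.

Pitz and Real [11] have since proved an edge analogue of (3) for the undominated edge-ends.

Statement (3) does not control the sizes of the bags, the sizes of the adhesion sets, or the distribution of the ends outside $\Psi$ over the bags. For $\Psi=\emptyset$ it is satisfied by a single bag. Concerning infinite bags, [2, Question (v)] asks whether every graph with a tree-decomposition into bags of size $<\kappa$ has a linked, tight and componental one with the same bound. This is left open there for all uncountable $\kappa$.

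### New results

**Theorem A.** *Let $\mathcal T$ be a tree-decomposition of finite adhesion of a graph $G$. Then $G$ has a linked, tight and componental rooted tree-decomposition $\mathcal S$ of finite adhesion with all of the following properties.*

- **(a)** *$\mathcal S$ has the same boundary as $\mathcal T$, and displays it homeomorphically.*
- **(b)** *For every bag $W$ of $\mathcal S$ there is a bag $V_t$ of $\mathcal T$ such that $|W|\le|V_t|$ and every end living in $W$ lives in $V_t$.*
- **(c)** *For every integer $a\ge 0$, if all adhesion sets of $\mathcal T$ have size at most $a$, then so do those of $\mathcal S$.*

Part (a) alone gives (3). Part (b) gives (2) and the rooted linked form of (1). What is new is (b) for infinite bags, part (c), and that one decomposition satisfies all three. As in [3], it follows from [1, Lemmas 3.2 and 3.3] that $\mathcal S$ also displays the dominating vertices and combined degrees of the ends in its boundary.

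**Theorem B.** *For every uncountable cardinal $\kappa$ there is a graph that has a tree-decomposition into countable bags, but all of whose linked, tight and componental rooted tree-decompositions have a bag of size at least $\kappa$.*

Thus the question from [2] has a negative answer for every uncountable $\kappa$. Together the theorems determine exactly which bounds can be preserved.

**Corollary C.** *Let $1\le\lambda\le\kappa$ be finite or infinite cardinals. The following statement holds if and only if $\lambda\le\aleph_0$: every graph with a tree-decomposition whose bags have size $<\kappa$ and whose adhesion sets have size $<\lambda$ has a linked, tight and componental one with the same bounds.*

We also obtain a linked version of the characterisation in [7] of the graphs whose ends can all be distinguished. A vertex set is *slender* if its closure in $|G|$ is scattered of finite Cantor–Bendixson rank.

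**Corollary D.** *In Theorem A, any two ends distinguished by $\mathcal T$ are distinguished by $\mathcal S$. A connected graph with at least one end has a linked, tight and componental tree-decomposition of finite adhesion distinguishing all its ends if and only if its vertex set is a countable union of slender sets.*

### Method and credit

As in [1, 3], we work upwards from the root and protect certain regions from being cut. In [3] these regions are linked to ends and are selected by a transfinite algorithm. We instead protect an arbitrary *maximal* union of regions that satisfy a well-linkedness inequality. Maximality alone forces linkedness, which leaves us free to choose the bags by following $\mathcal T$.

Uncrossing with well-linked regions is used in [1, §7]. Splitting a set into well-linked pieces is standard in graph algorithms; see for example [8]. The bags in Section 5 are modelled on those in [3]. Lemma 11(ii) uses the path-contraction argument from the proof of Thomas's theorem in [4]. Compactness via chordal supergraphs, used in Section 7, goes back to Kříž and Thomas [9, 10]. The counterexample forces infinitely many separators onto a finite path of the decomposition tree, a mechanism also used in [2, §3].

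## 2. Preliminaries

We assume that $G$ is non-empty and identify vertex sets with the subgraphs they induce. For $C\subseteq V(G)$, let $N(C)$ be the set of neighbours of $C$ outside $C$, and let $N[C]=C\cup N(C)$. A *separation* is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *order* is $|A\cap B|$.

An $X$–$Y$ path meets $X$ only in its first vertex and $Y$ only in its last vertex. It may be trivial. Consequently:

> **(∗)** If $F\subseteq C$, then every $N(C)$–$N(F)$ path avoids $F$, and all its vertices except the first lie in $C$.

We use Menger's theorem for finite vertex sets in arbitrary graphs. We also use the following fact [7, Lemma 3.1], restated in [3, §3]:

> **(∗∗)** Every componental rooted tree-decomposition of finite adhesion displays its boundary homeomorphically.

Given a tree-decomposition $(T,(V_t))$, let $T_v$ be the subtree of nodes whose bags contain $v$. For adjacent nodes $t,t'$, the *branch* $\operatorname{Br}(t,t')$ is the set of vertices $v$ for which $T_v$ lies in the component of $T-t$ containing $t'$. The branches at $t$ partition $V(G)\setminus V_t$, and $N(\operatorname{Br}(t,t'))\subseteq V_{tt'}$. So every connected set avoiding $V_t$ lies in a single branch at $t$.

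**Lemma 1.** *Let $t_0t_1\dots$ be an infinite walk in $T$, and let $B_n=\operatorname{Br}(t_n,t_{n+1})$. If $B_n\cap B_{n+1}\ne\emptyset$ for all $n$, then each bag is disjoint from $B_n$ for all large $n$.*

*Proof.* Since $\operatorname{Br}(t,t')\cap\operatorname{Br}(t',t)=\emptyset$, the walk never backtracks. So it is a ray. Any fixed node therefore lies outside the component of $T-t_n$ containing $t_{n+1}$ for all large $n$. ∎

All our decompositions arise in the following way.

**Lemma 2.** *Let $S$ be a tree with root $r$, and let $C_s,W_s\subseteq V(G)$ for $s\in S$. Suppose that*

- *$C_r=V(G)$, and $N(C_s)\subseteq W_s\subseteq N[C_s]$ for all $s$;*
- *the map $s'\mapsto C_{s'}$ is a bijection from the children of $s$ to the components of $C_s\setminus W_s$;*
- *the sets $C_s$ have empty intersection along every ray starting at $r$.*

*Then $(S,(W_s))$ is a tight and componental rooted tree-decomposition. The edge joining $s$ to its parent has adhesion set $N(C_s)$, and the part strictly above it is $C_s$.*

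*Proof.* For a vertex $v$, the nodes $s$ with $v\in C_s$ form a finite path starting at $r$. Its last node $s_v$ satisfies $v\in W_{s_v}$. If $v\in W_s$ and $s\neq s_v$, then $v\in N(C_s)$. So $s\ne r$, and $v$ also lies in the bag of the parent of $s$, since that bag contains $N(C_s)$. Hence the nodes whose bags contain $v$ form a subtree with least node $s_v$.

Let $uv$ be an edge of $G$. If $s_u=s_v$, both vertices lie in that bag. Otherwise we may assume $u\notin C_{s_v}$, and then $u\in N(C_{s_v})\subseteq W_{s_v}$. So we have a tree-decomposition.

A vertex $v$ lies strictly above the edge below $s$ exactly when $s_v\ge s$, that is, when $v\in C_s$. The parent's bag contains $N(C_s)$ and avoids $C_s$, so the adhesion set is $N(C_s)$. ∎

## 3. Solid regions and maximal packings

A *region* is a non-empty connected vertex set $D$ with finite neighbourhood. Its *order* is $\operatorname{ord}D=|N(D)|$. We call $D$ *solid* if every finite-order separation $(A,B)$ of $G$ satisfies
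$$|A\cap B\cap D|\ \ge\ \min\{|N(D)\setminus A|,\ |N(D)\setminus B|\}.\tag{1}$$

A *packing* is a vertex set all of whose components are solid regions. It is a *$k$-packing* if these components all have order less than $k$. The empty set is a $k$-packing for every $k\ge0$.

A set $F$ *respects* $U$ if $N(F)\cap U=\emptyset$. In that case every component of $U$ lies in $F$ or avoids $N[F]$. Hence, if $F$ respects a $k$-packing $U$, then $U\cap F$ and $U\setminus F$ are $k$-packings. So is $(U\setminus F)\cup U'$ for every $k$-packing $U'\subseteq F$.

**Lemma 3.** *For each finite set $K$, only finitely many non-solid regions have neighbourhood $K$.*

*Proof.* The regions with neighbourhood $K$ are components of $G-K$. Suppose there are infinitely many, and let $(A,B)$ be a separation of finite order. One of these regions avoids $A\cap B$, so $K\subseteq A$ or $K\subseteq B$. The right side of (1) is then zero. Thus all these regions are solid. ∎

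**Lemma 4.** *Let $U$ be a packing and $(A,B)$ a separation of finite order. There is a separation $(A',B')$ of no larger order such that $A'\cap B'\cap U=\emptyset$ and*
$$A\setminus U\subseteq A'\subseteq A\cup N[U],\qquad B\setminus U\subseteq B'\subseteq B\cup N[U].$$

*Proof.* Assign a component $D$ of $U$ to $A$ if $|N(D)\setminus A|\le|N(D)\setminus B|$, and to $B$ otherwise. Let $A'$ be the union of $A\setminus U$ and the sets $N[D]$ with $D$ assigned to $A$. Define $B'$ in the same way.

Every vertex and every edge of $G$ lies within $A'$ or within $B'$, so $(A',B')$ is a separation. Each vertex of $U$ lies on just one side. A vertex of $A'\cap B'$ outside $A\cap B$ lies in $N(D)\setminus A$ for some $D$ assigned to $A$, or in $N(D)\setminus B$ for some $D$ assigned to $B$. By (1),
$$|A'\cap B'|\le |(A\cap B)\setminus U|+\sum_D|A\cap B\cap D|=|A\cap B|.\qquad∎$$

**Lemma 5.** *Let $F$ be a non-solid region and $U\subseteq F$ a packing. There is a finite set $Z\subseteq F\setminus U$ such that every component of $F\setminus Z$ is a region of order less than $\operatorname{ord}F$.*

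*Proof.* Put $X=N(F)$, and let $(A,B)$ violate (1) for $F$. Adding $|A\cap B\cap X|$ to both sides gives
$$|A\cap B\cap N[F]|<\min\{|X\cap A|,\ |X\cap B|\}.\tag{2}$$

Applying Lemma 4 changes nothing outside $N[F]$ and does not increase the order. So it does not increase the left side of (2). It does not decrease the right side, since $X\cap U=\emptyset$. We may therefore assume that $A\cap B$ avoids $U$.

Let $Z=A\cap B\cap F$. A component $F'$ of $F\setminus Z$ lies in $A\setminus B$, say. Then $N(F')\subseteq(X\setminus B)\cup(A\cap B\cap N[F])$. By (2), this set has fewer than $|X\setminus B|+|X\cap B|=|X|$ elements. ∎

**Lemma 6.** *Every $k$-packing contained in a set $C$ extends to an inclusion-maximal $k$-packing in $C$.*

*Proof.* By Zorn's lemma, it suffices to show that the union of a chain of $k$-packings is a $k$-packing. A component $D$ of the union is the union of a chain of solid regions $D_\alpha$ of order less than $k$. Every finite subset of $N(D)$ lies in some $N(D_\alpha)$. Hence $|N(D)|<k$, and $N(D)\subseteq N(D_\alpha)$ for some $\alpha$. Since $D_\alpha\subseteq D$, inequality (1) for this $D_\alpha$ implies (1) for $D$. ∎

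The next lemma is the source of linkedness.

**Lemma 7.** *Let $U$ be a maximal $k$-packing in a region $C$, and let $E\subseteq C$ be a region that respects $U$.*

- **(i)** *If $E$ is solid and $\operatorname{ord}E<k$, then $E$ is a component of $U$.*
- **(ii)** *If $\operatorname{ord}E<k$, then $E\setminus U$ is finite.*
- **(iii)** *If $E$ is solid, then there are $\min\{k,\operatorname{ord}E\}$ disjoint $N(C)$–$N(E)$ paths.*

*Proof.* (i) The set $(U\setminus E)\cup E$ is a $k$-packing in $C$. By maximality, $E\subseteq U$. Since $E$ is connected and respects $U$, it is a component of $U$.

(ii) We use induction on $\operatorname{ord}E$. By (i), we may assume that $E$ is not solid. Apply Lemma 5 to $E$ and $U\cap E$ to obtain $Z$. The components of $E\setminus Z$ have smaller order than $E$. Their neighbourhoods lie in the finite set $N(E)\cup Z$, so they respect $U$. The solid ones lie in $U$ by (i). By Lemma 3 there are only finitely many others, and by induction each has only finitely many vertices outside $U$.

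(iii) Let $i$ be the maximum number of disjoint $N(C)$–$N(E)$ paths, and suppose that $i<\min\{k,\operatorname{ord}E\}$. If $E\subseteq F\subseteq C$, each such path starts outside $F$ and ends in $N[F]$, so it meets $N(F)$. Thus
$$\operatorname{ord}F\ge i\quad\text{for every region $F$ with } E\subseteq F\subseteq C.\tag{3}$$

Every path from $V(G)\setminus C$ to $N[E]$ meets both $N(C)$ and $N(E)$. By Menger's theorem there is therefore a separation $(A,B)$ of order $i$ with $V(G)\setminus C\subseteq A$ and $N[E]\subseteq B$.

Apply Lemma 4 with the packing $U\setminus E$. This packing avoids $V(G)\setminus C$ and $N[E]$, so both inclusions persist. Then delete $E$ from $A$, which leaves a separation because $N[E]\subseteq B$. Now $A\cap B$ has size at most $i$ and avoids $U\cup E$.

Let $F$ be the component of $G-(A\cap B)$ containing $E$. Then $F\subseteq B\setminus A\subseteq C$, the region $F$ respects $U$, and $\operatorname{ord}F\le i$. If $F$ were not solid, Lemma 5 with the packing $E$ would contradict (3). So $F$ is solid, and $F\subseteq U$ by (i).

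But $F\ne E$, since $\operatorname{ord}F<\operatorname{ord}E$. As $F$ is connected, it contains a vertex of $N(E)$. This contradicts $N(E)\cap U=\emptyset$. ∎

## 4. A construction that is always linked

Fix $G$ and a tree-decomposition $\mathcal T=(T,(V_t))$ of finite adhesion. We build a rooted tree $S$ and sets $C_s,W_s$ as in Lemma 2, level by level.

Put $C_r=V(G)$ and $W_r=\emptyset$. For $s\ne r$, the set $C_s$ will be a solid region, and we write $k_s=\operatorname{ord}C_s$. The children of $r$ correspond to the components of $G$, which are solid regions of order $0$.

For a node $s$ of depth at least two, its *anchor* is the highest node $q$ with $r<q<s$ and $k_q\le k_s$. It exists because the ancestor of depth one has order $0$. Every node $u$ with $q<u<s$ satisfies $k_u>k_s\ge k_q$.

At each node $s\neq r$ we perform three steps.

**Step 1.** If $s$ has depth one, put $U_s=\emptyset$. Otherwise let $q$ be its anchor, and extend $U_q\cap C_s$ to a maximal $k_s$-packing $U_s$ in $C_s$. Lemma 8 shows that this is possible.

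**Step 2.** Choose a *core*: a set $Y_s$ with $N(C_s)\subseteq Y_s\subseteq N[C_s]\setminus U_s$ such that all components of $C_s\setminus Y_s$ are regions. Sections 5 and 6 give two ways to do this.

**Step 3.** Each component $E$ of $C_s\setminus Y_s$ has $N(E)\subseteq Y_s$, so it respects $U_s$. Put
$$m_E=\max\{k_s,\ \operatorname{ord}E+1\},$$
and extend $U_s\cap E$ to a maximal $m_E$-packing $U_E$ in $E$. Define
$$W_s=Y_s\cup\bigcup_E(E\setminus U_E).$$
Give $s$ one child for each component of $C_s\setminus W_s$. These are the components of the packings $U_E$, so they are solid regions.

Note that $W_s$ avoids $U_s$. Lemma 7, applied to $U_E$ in $E$, gives two further facts.

- **(F1)** The set $E\setminus U_E$ is finite. It is empty if $E$ is solid.
- **(F2)** If $p$ is a child of $s$ with $C_p\subseteq E$, then $k_p<m_E$ and there are $k_p$ disjoint $N(E)$–$N(C_p)$ paths.

**Lemma 8.** *Step 1 can always be performed. Moreover, let $r<p<s$, and suppose that $k_u\ge k_p$ whenever $p\le u<s$. Then $C_s$ respects $U_p$. If also $k_s\ge k_p$, then $U_p\cap C_s\subseteq U_s$.*

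*Proof.* We use induction on the depth of $s$. Let $u$ be the parent of $s$. Then $C_u$ respects $U_p$ and $U_p\cap C_u\subseteq U_u$. This is trivial if $u=p$ and holds by induction otherwise. Hence $W_u\subseteq N(C_u)\cup(C_u\setminus U_u)$ avoids $U_p$. Since $N(C_s)\subseteq W_u$, the region $C_s$ respects $U_p$.

This applies in particular when $p$ is the anchor $q$ of $s$. So $U_q\cap C_s$ is a $k_q$-packing, and hence a $k_s$-packing. By Lemma 6, Step 1 can be performed at $s$.

Finally, if $k_s\ge k_p$, then $p\le q$. So $U_p\cap C_q\subseteq U_q$, trivially or by induction. Therefore $U_p\cap C_s\subseteq U_q\cap C_s\subseteq U_s$. ∎

**Lemma 9.** *For $r<p\le s$ there are $\min\{k_u:p\le u\le s\}$ disjoint $N(C_p)$–$N(C_s)$ paths.*

*Proof.* We use induction on the distance from $p$ to $s$. The case $p=s$ is trivial. Otherwise choose $u$ with $p\le u<s$ and $k_u$ minimum.

By Lemma 8, $C_s$ respects $U_u$. By Lemma 7(iii), there are $\min\{k_u,k_s\}$ disjoint $N(C_u)$–$N(C_s)$ paths. By (∗), they lie in $C_u$ apart from their first vertices.

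By induction there are $k_u$ disjoint $N(C_p)$–$N(C_u)$ paths. They avoid $C_u$ by (∗), and each vertex of $N(C_u)$ ends one of them. Concatenating the two families gives the result. ∎

This proof uses only choices made at nodes below $s$. So Lemma 9 is available when $Y_s$ is chosen.

Call a vertex set $Y$ *small at* $t\in T$ if both of the following hold:

- $Y$ meets each branch at $t$ in a finite set;
- $Y$ is finite or $|Y|\le|V_t|$.

We shall choose the cores so that the following conditions hold.

- **(P1)** Each core $Y_s$ is small at some node $t_s\in T$.
- **(P2)** For each ray $s_0s_1\dots$ of $S$ starting at $r$, we have $\bigcap_n C_{s_n}=\emptyset$. Moreover, every ray of $G$ with a tail in each $C_{s_n}$ meets each bag of $\mathcal T$ only finitely often.

**Proposition 10.** *Assume (P1) and (P2). Then $\mathcal S=(S,(W_s))$ is a linked, tight and componental rooted tree-decomposition of finite adhesion that satisfies (a). For each $s\ne r$, every end living in $W_s$ lives in $V_{t_s}$, and $W_s$ is finite or $|W_s|\le|V_{t_s}|$.*

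*Proof.* By Lemmas 2 and 9, $\mathcal S$ is a linked, tight and componental tree-decomposition. Its adhesion sets are the finite sets $N(C_s)$.

By (F1), only non-solid components $E$ contribute to $W_s\setminus Y_s$, and each contributes finitely many vertices. Each $N(E)$ is a finite subset of $Y_s$. By Lemma 3, each finite subset occurs for only finitely many non-solid $E$. So $W_s$ is finite if $Y_s$ is finite, and $|W_s|=|Y_s|$ otherwise. The size bound now follows from (P1).

Suppose that a ray meets $V_{t_s}$ only finitely often. It then has a tail in a branch at $t_s$, and so by (P1) it has a tail avoiding $Y_s$. That tail lies outside $N[C_s]$ or in one component of $C_s\setminus Y_s$. By (F1), it meets $W_s$ only finitely often. Thus every end living in $W_s$ lives in $V_{t_s}$. In particular, the boundary of $\mathcal T$ is contained in that of $\mathcal S$.

Conversely, suppose that a ray meets each $W_s$ only finitely often. If it has a tail in $C_s$, then it has a tail in $C_{s'}$ for some child $s'$ of $s$. So it has tails in all the sets $C_s$ along some ray of $S$ starting at $r$. By (P2), its end lies in the boundary of $\mathcal T$.

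The boundaries therefore agree, and (a) follows from (∗∗). ∎

## 5. Cores for arbitrary finite adhesion

We show that (P1) and (P2) can always be achieved. Each node $s\ne r$ receives a *pointer* $t_s\in T$. At depth one, the pointers are arbitrary.

Given $t=t_s$, let $\mathcal D$ be the set of components of $U_s$ that meet $V_t$. Put
$$Y_s=N(C_s)\ \cup\ \big((V_t\cap C_s)\setminus U_s\big)\ \cup\ \bigcup_{D\in\mathcal D}N(D).$$
Then $N(C_s)\subseteq Y_s\subseteq N[C_s]\setminus U_s$.

**Verification of (P1).** Since $|\mathcal D|\le|V_t|$, the set $Y_s$ is finite or has size at most $|V_t|$.

Let $B=\operatorname{Br}(t,t')$, and suppose that $D\in\mathcal D$ has a neighbour $v\in B$. The connected set $D\cup\{v\}$ meets both $B$ and $V_t$. So $D$ meets $N(B)\subseteq V_{tt'}$. As $V_{tt'}$ is finite, this happens for only finitely many $D$. Hence $Y_s\cap B$ is finite.

**The components and the new pointers.** Let $E$ be a component of $C_s\setminus Y_s$.

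- Suppose that $E$ meets $V_t$. Then it meets some $D\in\mathcal D$. Since $D$ avoids $Y_s$ and $N(D)\subseteq Y_s$, we have $E=D$. So $E$ is a solid region of order less than $k_s$. By (F1), it is the region of a child of $s$. Give this child the pointer $t$.
- Otherwise $E$ lies in a branch $B=\operatorname{Br}(t,t')$. Then $N(E)\subseteq(Y_s\cap B)\cup V_{tt'}$ is finite, so $E$ is a region. Give every child $p$ of $s$ with $C_p\subseteq E$ the pointer $t'$.

In particular, $Y_s$ is a core.

**Verification of (P2).** Along a ray of $S$, the order decreases at every step at which the pointer stays fixed. So the pointer moves infinitely often. After a move from $t$ to $t'$, all subsequent regions lie in $\operatorname{Br}(t,t')$. Lemma 1 therefore applies to the successive positions of the pointer. It shows that each bag of $\mathcal T$ is disjoint from all sufficiently late regions on the ray. Both parts of (P2) follow.

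## 6. Cores that preserve a bound on the adhesion

Now suppose that all adhesion sets of $\mathcal T$ have size at most an integer $a$. We choose cores that satisfy (P1) and (P2) and ensure $k_s\le a$ for all $s$. To do so, we carry a modified copy of $\mathcal T$ through the construction.

### Guides

Let $C$ be a region and $U\subseteq C$ a packing. Let $H(C,U)$ be the graph obtained from $G[N[C]\setminus U]$ by making $N(D)$ complete for every component $D$ of $U$. If a path in $N[C]$ has both ends outside $U$, then its vertices outside $U$, taken in order, form a path in $H(C,U)$. If a region $F\subseteq C$ respects $U$, then $H(F,U\cap F)$ is a subgraph of $H(C,U)$.

Consider a family $(R_v)_{v\in N[C]\setminus U}$ of subtrees of $T$. For a node or edge $x$ of $T$, write $R[x]=\{v:x\in R_v\}$. We call the family a *guide for $(C,U)$ with pointer $t$* if:

- **(G1)** $T_v\subseteq R_v$ for all $v$, and $N(C)\subseteq R[t]$;
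- **(G2)** $R_u$ meets $R_v$ for every edge $uv$ of $H(C,U)$;
- **(G3)** $|R[e]|\le a$ for every edge $e$ of $T$;
- **(G4)** for every node $x$ of $T$, the set $R[x]$ is finite or has size at most $|V_x|$.

The set $R[t]$ is then small at $t$. Indeed, (G1) gives $R[t]\cap\operatorname{Br}(t,t')\subseteq R[tt']$, so (G3) and (G4) apply.

**Lemma 11.** *Let $(R_v)$ be a guide for $(C,U)$ with pointer $t$.*

- **(i)** *Let $E$ be a component of $C\setminus R[t]$ with $E\not\subseteq U$. Then $|N(E)|\le a$. Moreover, $t$ has a neighbour $t'$ such that $E\setminus U\subseteq\operatorname{Br}(t,t')$ and $(E,U\cap E)$ has a guide with pointer $t'$.*
- **(ii)** *Let $F\subseteq C$ be a region that respects $U$, and suppose there are $\operatorname{ord}F$ disjoint $N(C)$–$N(F)$ paths. Then $(F,U\cap F)$ has a guide with pointer $t$.*
- **(iii)** *Let $U'$ be a packing with $U\subseteq U'\subseteq C$. Then $(C,U')$ has a guide with pointer $t$.*

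*Proof.* (i) We have $N(E)\subseteq R[t]$, so $E$ respects $U$. The set $E\setminus U$ is non-empty, is connected in $H(C,U)$, and avoids $R[t]$. By (G2), the subtrees $R_v$ with $v\in E\setminus U$ all lie in one component of $T-t$. Let $t'$ be the neighbour of $t$ in that component. By (G1), $E\setminus U\subseteq\operatorname{Br}(t,t')$.

Each $v\in N(E)$ has a path through $E$ to $E\setminus U$. It therefore has a neighbour in $E\setminus U$ in the graph $H(C,U)$. So $R_v$ contains the edge $tt'$. By (G3), $|N(E)|\le a$. Restricting the family to $N[E]\setminus U$ gives the required guide.

(ii) For $v\in N(F)$, let $P_v$ be the given path ending in $v$. For $v\in F\setminus U$, let $P_v=\{v\}$. By (∗), all these paths are disjoint and lie in $N[C]$. Their ends lie outside $U$. Put
$$R'_v=\bigcup_{u\in P_v\setminus U}R_u .$$
By (G2), this is a subtree. It contains $R_v$, and it contains $t$ if $v\in N(F)$. This gives (G1) and (G2). Since the paths are disjoint, $|R'[x]|\le|R[x]|$ for every node or edge $x$. This gives (G3) and (G4).

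(iii) For each component $D$ of $U'$, choose a node $c_D\in T$ minimising
$$\sum_{v\in N(D)}\operatorname{dist}_T(c_D,R_v).$$
For $v\in N[C]\setminus U'$, obtain $R'_v$ from $R_v$ by adding the shortest path from $R_v$ to $c_D$ for every $D$ with $v\in N(D)$. Conditions (G1) and (G2) are immediate.

We claim that, for every edge $e$ of $T$ and every component $D$ of $U'$,
$$\text{at most $|R[e]\cap D|$ of the paths added for $D$ contain $e$.}\tag{4}$$

Let $T_1,T_2$ be the components of $T-e$, with $c_D\in T_1$. Let $A_0$ and $B_0$ consist of the vertices $v$ for which $R_v$ meets $T_1$ and $T_2$, respectively. Then $(A_0,B_0)$ is a separation of $H(C,U)$ with $A_0\cap B_0=R[e]$.

By (G1), one of its sides contains $N(C)$; add $V(G)\setminus N[C]$ to that side. For each component $D_0$ of $U$, one side contains the clique $N(D_0)$; add $D_0$ to that side. The result is a separation $(A,B)$ of $G$ with $A\cap B=R[e]$. A vertex $v\in N(D)$ lies outside $A$ exactly when $R_v\subseteq T_2$, and outside $B$ exactly when $R_v\subseteq T_1$.

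Move $c_D$ one step towards $T_2$. Its distance to $R_v$ decreases by one for every $v\in N(D)\setminus A$. It can increase, by one, only for $v\in N(D)\setminus B$. The choice of $c_D$ therefore gives $|N(D)\setminus A|\le|N(D)\setminus B|$. Since $D$ is solid,
$$|N(D)\setminus A|\le|R[e]\cap D|.$$
The paths added for $D$ that contain $e$ are exactly those belonging to the vertices of $N(D)\setminus A$. This proves (4).

It follows that
$$|R'[e]|\le|R[e]\setminus U'|+\sum_D|R[e]\cap D|=|R[e]|\le a,$$
which is (G3).

Finally, suppose that a path added for $D$ brings a new node $x$ into some subtree. That path contains an edge $e$ at $x$. By (4), $D$ meets $R[e]\subseteq R[x]$. The components $D$ are disjoint, and each has finite neighbourhood. So $R'[x]$ is finite if $R[x]$ is finite, and has size at most $|R[x]|$ otherwise. This is (G4). ∎

### Choosing the cores

For each $s\ne r$ we construct a guide $(R^s_v)$ for $(C_s,U_s)$ with a pointer $t_s$. We then put
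$$Y_s=R^s[t_s].$$

This is a core. Indeed, a component of $C_s\setminus Y_s$ that lies in $U_s$ is a component of $U_s$, and so has order less than $k_s$. Every other component has order at most $a$, by Lemma 11(i). By (F2) and induction, it also follows that **$k_s\le a$ for all $s\neq r$**. Condition (P1) holds because $R^s[t_s]$ is small at $t_s$.

It remains to construct the guides and verify (P2). At depth one, take $R^s_v=T_v$ and any pointer.

Now let $s$ have anchor $q$. Let $p$ be the child of $q$ with $p\le s$, and let $E$ be the component of $C_q\setminus Y_q$ containing $C_p$. By Lemma 8, both $C_p$ and $C_s$ respect $U_q$. Moreover,
$$C_s\not\subseteq U_q,\tag{5}$$
since otherwise $C_s$ would be a component of $U_q$, although $k_s\ge k_q$. In particular, $E\not\subseteq U_q$.

Starting with the guide at $q$, we apply Lemma 11 four times.

1. Part (i) gives a guide for $(E,U_q\cap E)$. Its pointer is a neighbour of $t_q$, which we take as $t_s$.
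2. By (F2), part (ii) gives a guide for $(C_p,U_q\cap C_p)$.
3. All nodes $u$ with $p\le u<s$ have $k_u>k_s$. So Lemma 9 provides $k_s$ disjoint $N(C_p)$–$N(C_s)$ paths. Part (ii) then gives a guide for $(C_s,U_q\cap C_s)$.
4. Part (iii) gives a guide for $(C_s,U_s)$, still with pointer $t_s$.

The first application also shows that
$$C_s\setminus U_q\subseteq\operatorname{Br}(t_q,t_s).\tag{6}$$

### Verification of (P2)

Consider a ray of $S$ starting at $r$. The orders along it are at most $a$. Let $i$ be the least order that occurs infinitely often. Pass to a tail that avoids $r$ and on which all orders are at least $i$. Let $q_0<q_1<\dots$ be the nodes of order $i$ on this tail. Then $q_n$ is the anchor of $q_{n+1}$. Write
$$C_n=C_{q_n},\qquad U=U_{q_0},\qquad B_n=\operatorname{Br}(t_{q_n},t_{q_{n+1}}).$$

By Lemma 8, $C_n$ respects $U$ and $U\cap C_n\subseteq U_{q_n}$. So $(U\setminus C_n)\cup U_{q_n}$ is an $i$-packing in $C_0$ that contains $U$. The maximality of $U$ gives $U_{q_n}=U\cap C_n$. By (5) and (6),
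$$\emptyset\ne C_{n+1}\setminus U\subseteq B_n\qquad\text{for all } n.\tag{7}$$
The sets $C_n$ decrease, so Lemma 1 applies to the $B_n$. In particular, each vertex outside $U$ lies in only finitely many $C_n$.

Let $D$ be a component of $U$. If $C_n$ meets $D$, then it meets $N(D)$, because $C_n$ is connected and not contained in $U$. The set $N(D)$ is finite and avoids $U$. So $D$ meets only finitely many $C_n$. Hence $\bigcap_nC_n=\emptyset$.

Finally, let $Q$ be a ray of $G$ with a tail in each $C_n$. By the preceding paragraph, no tail of $Q$ lies in a component of $U$. So $Q$ has infinitely many vertices outside $U$. By (7), it meets each $B_n$ infinitely often. Since $N(B_n)$ is finite, $Q$ has a tail in each $B_n$. By Lemma 1, it meets each bag of $\mathcal T$ only finitely often. This proves (P2).

## 7. Bags of bounded finite size

Proposition 10 gives no numerical bound on finite bags. When the bags of $\mathcal T$ have bounded finite size, we use compactness instead, together with two known results.

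> **Finite lean decompositions** (Bellenbaum and Diestel [4]; observed in this form in [5] and stated in [13, Theorem 8]). Let $k\ge1$. Among the tree-decompositions of an $n$-vertex graph with all adhesion sets of size less than $k$, choose one that lexicographically minimises the numbers of bags of sizes $n,n-1,\dots,0$. Let $Z_1,Z_2$ be subsets of two bags, possibly the same, with $|Z_1|=|Z_2|=\ell\le k$. Then there are $\ell$ disjoint $Z_1$–$Z_2$ paths, or some adhesion set on the tree path between the two bags has size less than $\ell$.

> **Halin's theorem** ([6]; see also [12]). Every chordal graph without an infinite clique has a tree-decomposition into maximal cliques.

**Proposition 12.** *Let $w,a$ be integers. Suppose that $G$ has a tree-decomposition with bags of size at most $w$ and adhesion sets of size at most $a$. Then $G$ has a linked, tight and componental rooted tree-decomposition with the same bounds.*

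*Proof.* Let $F\subseteq V(G)$ be finite. Then $G[F]$ has a tree-decomposition with the given bounds. So the lexicographically minimal decomposition above, for $k=a+1$, also satisfies both bounds. Let $H_F\supseteq G[F]$ be obtained by making its bags complete. The graph $H_F$ has the following properties.

- **(H1)** It is chordal and has no clique of size $w+1$.
- **(H2)** Any two non-adjacent vertices have at most $a$ common neighbours.
- **(H3)** If two cliques of size $\ell\le a$ are joined in it by $\ell$ disjoint paths, then they are joined by $\ell$ disjoint paths in $G$.

Property (H1) is standard. For (H2), the subtrees of two non-adjacent vertices are disjoint, and any adhesion set between them contains all common neighbours. For (H3), each clique lies in a bag. Every adhesion set between these bags separates the cliques in $H_F$, so it has size at least $\ell$. The quoted result then supplies the paths.

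Take an ultrafilter on the set of finite subsets of $V(G)$ that contains $\{F:F\supseteq F_0\}$ for every finite $F_0$. Define $H$ on $V(G)$ by letting $uv$ be an edge when $\{F:uv\in E(H_F)\}$ belongs to the ultrafilter. Then $G\subseteq H$, and every finite induced subgraph of $H$ is an induced subgraph of some $H_F$. Hence $H$ satisfies (H1)–(H3).

By Halin's theorem, $H$ has a tree-decomposition $(T',(K_t))$ into maximal cliques. After contracting edges, we may assume that adjacent bags are distinct. For an edge $tt'$, choose $u\in K_t\setminus K_{t'}$ and $v\in K_{t'}\setminus K_t$. These vertices are non-adjacent, so $|K_t\cap K_{t'}|\le a$ by (H2). We now regard $(T',(K_t))$ as a tree-decomposition of $G$. Components and neighbourhoods below are taken in $G$.

Build $S$ as in Lemma 2, with pointers $t_s\in T'$. Start with $C_r=V(G)$ and any pointer $t_r$. At each node put
$$W_s=K_{t_s}\cap N[C_s].$$
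Each component $E$ of $C_s\setminus W_s$ lies in a branch $\operatorname{Br}(t_s,t')$. Give the corresponding child the pointer $t'$. Inductively $N(C_s)\subseteq K_{t_s}$. So $N(E)\subseteq W_s\subseteq K_{t_s}$, and hence $N(E)\subseteq K_{t_s}\cap K_{t'}$, which continues the induction.

By Lemma 1, the sets $C_s$ have empty intersection along every ray. Lemma 2 now gives a tight and componental decomposition with the required bounds.

To prove linkedness, let $s_0<\dots<s_n$ be consecutive non-root nodes, and put $\ell=\min_j|N(C_{s_j})|\le a$. Choose $Z_j\subseteq N(C_{s_j})$ of size $\ell$. For $j<n$, the set $Z_j\cup Z_{j+1}\subseteq W_{s_j}$ is a clique of $H$. A set of fewer than $\ell$ vertices misses a vertex of each $Z_j$, so it does not separate $Z_0$ from $Z_n$ in $H$. By Menger's theorem and (H3), $G$ contains $\ell$ disjoint $Z_0$–$Z_n$ paths. ∎

## 8. Proof of Theorem A

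If the adhesion sets of $\mathcal T$ have bounded size, let $a\ge0$ be the least bound.

First suppose that the bags of $\mathcal T$ have a finite maximum size $w$. Apply Proposition 12 with $w$ and $a$. Both decompositions have finite bags, so no end lives in a bag of either. Properties (b) and (c) follow, and (a) follows from (∗∗).

Now suppose that there is no finite bound on the sizes of the bags of $\mathcal T$. Run the construction of Section 4. Use the cores of Section 6 if the adhesion is bounded, and those of Section 5 otherwise. Then (c) holds. Proposition 10 gives the required kind of decomposition, property (a), and property (b) for infinite bags $W$. No end lives in a finite bag $W$, and some bag of $\mathcal T$ has size at least $|W|$. So (b) holds for finite bags too. ∎

## 9. Infinite adhesion: proof of Theorem B

Let $\mu>\kappa$ be a regular cardinal, and let $X=\{x_1,x_2,\dots\}$. A *gadget* consists of pairwise disjoint sets of new vertices
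$$\{y_n\},\qquad Z_n\ \text{ with }|Z_n|=n+2,\qquad L_n\ \text{ with }|L_n|=\mu\qquad(n\ge1).$$
Join every vertex of $Z_n$ to every vertex of
$$\{x_1,\dots,x_n\}\cup\{y_{n-1},y_n\}\cup L_n,$$
omitting $y_0$. Let $G$ consist of $X$ and $\mu$ disjoint gadgets, with no other edges. Each gadget is a component of $G-X$ with neighbourhood $X$.

The graph $G$ has a tree-decomposition into countable bags. Its root has bag $X$. For each gadget, the root has a child with bag $X\cup\bigcup_n(Z_n\cup\{y_n\})$. This child has a child with bag $Z_n\cup\{v\}$ for each $n$ and each $v\in L_n$.

Suppose that $(T,(V_t))$ is a linked, tight and componental rooted tree-decomposition of $G$ whose bags all have size less than $\mu$. Write $F_e$ for the part strictly above $e$. Then $F_e$ is connected and $N(F_e)=V_e$.

**Claim.** *Let $K$ be a non-empty countable set such that $\mu$ components of $G-K$ have neighbourhood $K$. Then one of these components equals $F_e$ for some edge $e$, and so $V_e=K$.*

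*Proof.* Choose a countable subtree $T_0$ that contains the root and whose bags cover $K$. Since $\mu$ is regular and uncountable, the union of these bags has size less than $\mu$. So one of the given components, say $D$, avoids it.

As $D$ is connected, $D\subseteq F_e$ for some edge $e$ leaving $T_0$. The set $F_e$ is connected and avoids $K$. Hence $F_e=D$. ∎

Apply the claim with $K=X$. We obtain a gadget $C$ and an edge $e$ with $F_e=C$ and $V_e=X$. From now on, $y_n$, $Z_n$ and $L_n$ refer to this gadget.

The proof of the claim applies to any specified family of $\mu$ such components. Apply it with $K=Z_n$ to the singletons in $L_n$. We obtain a vertex $v_n\in L_n$ and an edge $f_n$ with $F_{f_n}=\{v_n\}$ and $V_{f_n}=Z_n$. Since $\emptyset\ne F_{f_n}\subsetneq F_e$, we have $e<f_n$.

The set
$$D_n=\{y_1,\dots,y_{n-1}\}\cup\bigcup_{j\le n}(Z_j\cup L_j)$$
is connected, contains $Z_n$ and avoids $X$. Its neighbourhood is $\{x_1,\dots,x_n,y_n\}$. So there are at most $n+1$ disjoint $X$–$Z_n$ paths. By linkedness, there is an edge $g_n$ with $e\le g_n\le f_n$ and $|V_{g_n}|\le n+1$.

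We show that $F:=F_{g_n}$ equals $D_n$. We have $v_n\in F\subseteq C$ and $|N(F)|\le n+1$. Since $Z_n\subseteq N[F]$ and $|Z_n|=n+2$, the set $F$ meets $Z_n$. Therefore $x_1,\dots,x_n\in N(F)$ and $y_n\in N[F]$.

Suppose that $y_n\in F$. Then $Z_{n+1}\subseteq N[F]$, so $F$ also meets $Z_{n+1}$. This forces $N(F)=\{x_1,\dots,x_{n+1}\}$. Thus $N(F)$ avoids the connected set $C$, and so $F=C$. This is impossible because $N(C)=X$ is infinite.

Hence $N(F)=\{x_1,\dots,x_n,y_n\}=N(D_n)$. The connected sets $F$ and $D_n$ meet and have the same neighbourhood, so $F=D_n$.

The edges $g_n$ are therefore pairwise distinct. Fix $z\in Z_1$ and a node $t$ with $z\in V_t$. Since $z\in D_n=F_{g_n}$ for every $n$, all the edges $g_n$ lie on the finite path from the root to $t$. This is a contradiction. ∎

## 10. Proofs of the corollaries

*Proof of Corollary C.* If $\lambda\le\aleph_0$, apply parts (b) and (c) of Theorem A. If $\aleph_0<\lambda\le\kappa$, the graph in Theorem B is a counterexample, since it has a decomposition with countable bags and hence countable adhesion sets. ∎

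*Proof of Corollary D.* Suppose that $\mathcal S$ fails to distinguish two distinct ends. Since $\mathcal S$ displays its boundary, they live in the same bag of $\mathcal S$. By (b), they live in the same bag of $\mathcal T$, so $\mathcal T$ does not distinguish them either.

By [7, Theorem 1.1], a connected graph with at least one end has a tree-decomposition of finite adhesion distinguishing all its ends if and only if its vertex set is a countable union of slender sets. The second assertion follows. ∎
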